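# Sharp resilience of cores and rigidity in random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A graph is rigid if its only endomorphism is the identity. We determine how much a random graph must be altered at each vertex to destroy this property. With high probability, the random graph process becomes rigid exactly when its minimum degree reaches two. From then until only $n(\log n)^{3/2}$ edges are missing, it remains rigid after deleting any $(1-\varepsilon)/\omega$ fraction of the edges at each vertex, where $\omega$ is the clique number. This fraction is best possible. If edges may also be added, the local resilience of $G(n,p)$ is $(1+o(1))\sqrt{np(1-p)}$ for $(\log n)^3/n\le p\le 1/2$.

## 1 Introduction

How far is a typical graph from one that can be folded onto part of itself? To make this precise we need some definitions from the theory of graph homomorphisms, for which [5] is the standard reference.

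A *homomorphism* from $G$ to $H$ is a map $V(G)\to V(H)$ sending edges to edges, and an *endomorphism* of $G$ is a homomorphism from $G$ to itself. A graph is a *core* if all its endomorphisms are surjective, and is *rigid* if its only endomorphism is the identity. Thus a graph is rigid exactly when it is a core with no non-trivial automorphism.

Automorphisms of random graphs have been studied since the work of Erdős and Rényi [3] and Wright [15]. Progress on endomorphisms is more recent. Bonato and Prałat [2] proved that $G(n,p)$ is a core with high probability when $n^{-1/3}\log^2 n<p<1-\log^2 n/n$. They also proved that in this range it is not *great*, meaning that for some edge $e$ every homomorphism from $G-e$ to $G$ is surjective. Wang [14] showed that, for $p\le1/2$, the threshold for being a core is the threshold for minimum degree two. The preprint [16] finds the limiting probabilities of being a core and of being rigid for all $p$.

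Once a threshold is known, one can ask how strongly the property holds above it. Sudakov and Vu [13] proposed the general problem of finding the *local resilience* of a random graph. This is the least $r$ such that the property can be destroyed by adding and deleting at most $r$ edges at each vertex. For asymmetry the answer has order $np(1-p)$ once this quantity is much larger than $\log n$, by work of Kim, Sudakov and Vu [7]. For Hamiltonicity, Montgomery [10] and Nenadov, Steger and Trujić [12] proved that the random graph process is resilient to deletions from the moment its minimum degree is two.

In this paper we solve the resilience problem for cores and rigidity, where we know of no earlier result beyond the single edge deletion in [2]. The answers are quite different from the one for asymmetry. The cheapest symmetry involves two vertices, whereas the cheapest endomorphism moves almost every vertex, by colouring the graph onto a clique.

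An *$\alpha$-subgraph* of $G$ is a spanning subgraph obtained by deleting at most $\alpha\deg(v)$ edges at each vertex $v$. We call $G$ *$\alpha$-resiliently rigid* if the identity is the only homomorphism from any $\alpha$-subgraph to $G$. In particular, all its $\alpha$-subgraphs are then rigid. Write $(G_t)$ for the random graph process on $n$ vertices, $N=\binom n2$, and $\tau$ for the first time at which the minimum degree is at least two.

Our main results are as follows.

**Theorem 1.1.** *Fix $\varepsilon>0$. Asymptotically almost surely, $G_t$ is $\frac{1-\varepsilon}{\omega(G_t)}$-resiliently rigid for every $t$ with $\tau\le t\le N-n(\log n)^{3/2}$.*

Both the starting time and the fraction are optimal. By Proposition 2.3, $G_t$ is not a core for $t<\tau$, and no non-complete graph is $1/\omega$-resiliently rigid. In particular, $\tau$ is the hitting time both for being a core and for being rigid. The theorem also extends the result of Bonato and Prałat on greatness down to the threshold.

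**Corollary 1.2.** *Suppose that $np-\log n-\log\log n\to\infty$ and $n(1-p)\ge3(\log n)^{3/2}$. Then asymptotically almost surely $G=G(n,p)$ is rigid and not great. If also $np/\log n\to\infty$, then for each fixed $\varepsilon>0$, asymptotically almost surely every $\frac{1-\varepsilon}{\omega(G)}$-subgraph is rigid, while some $\frac{1+\varepsilon}{\omega(G)}$-subgraph is not a core.*

The critical fraction therefore falls in steps. It is $1/j$ when $n^{-2/(j-1)}\ll p\ll n^{-2/j}$ for fixed $j\ge4$, and it is $(1+o(1))/(2\log_2n)$ when $p=1/2$.

If edges may also be added, an adversary can build a larger clique, and the answer changes.

**Theorem 1.3.** *Fix $\varepsilon>0$, let $(\log n)^3/n\le p\le1/2$, and put $\rho=\sqrt{np(1-p)}$. Asymptotically almost surely $G=G(n,p)$ satisfies the following, where $F$ ranges over graphs on $V(G)$.*

1. *If $\Delta(F)\le(1-\varepsilon)\rho$, then the symmetric difference $G\triangle F$ is rigid.*
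2. *For some $F$ with $\Delta(F)\le(1+\varepsilon)\rho$, the graph $G\triangle F$ is not a core.*

## 2 Preliminaries

All random graphs have vertex set $V=[n]$, and $n$ is assumed large. In $G(n,p)$ each edge is present independently with probability $p$. We write
$$q=1-p,\qquad d=np,\qquad D=nq.$$
The *random graph process* starts from the empty graph and adds the $N$ possible edges in a uniformly random order. When discussing $G_t$ we set $p=t/N$.

An event holds *asymptotically almost surely* (a.a.s.) if its probability tends to $1$. It holds *with very high probability* (w.v.h.p.) if it fails with probability $O(n^{-5})$, uniformly over the range of $p$ considered. Since $t$ is the mode of $\operatorname{Bin}(N,t/N)$, the graph $G(n,t/N)$ has exactly $t$ edges with probability at least $n^{-2}$. Hence a property that holds w.v.h.p. in $G(n,p)$ throughout a range holds a.a.s. for all the corresponding $G_t$ simultaneously.

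We use Chernoff's bounds freely (see [6]). In particular, if $Z$ is binomial with mean $\mu$, then for $0<\eta<1$ and $s,a>0$,
$$\mathbb P\Big(Z\le(1-\eta)\mu-\frac{s}{2\eta}\Big)\le e^{-s},\tag{1}$$
$$\mathbb P(Z\ge a)\le(e\mu/a)^a.\tag{2}$$

Let $A$ be the adjacency matrix and $J$ the all-ones matrix. The next lemma is [8, Theorem 5.2], applied to the graph or its complement.

**Lemma 2.1.** *There is a constant $C_0$ such that, if $\min\{d,D\}\ge\log n$, then w.v.h.p. $\|A-pJ\|\le\lambda:=C_0\sqrt{\min\{d,D\}}$.*

Write $e(S,S')$ for the number of ordered pairs in $S\times S'$ that form edges. The conclusion of Lemma 2.1 gives
$$\big|e(S,S')-p|S||S'|\big|\le\lambda\sqrt{|S||S'|},\tag{3}$$
and, for every non-negative vector $w$,
$$\sum_{u\in V}\big((Aw)_u-p\|w\|_1\big)^2\le\lambda^2\|w\|_2^2.\tag{4}$$

The clique number enters through the theorem of Motzkin and Straus.

**Lemma 2.2** ([11]). *For any graph $T$ and non-negative weights $(w_u)$ on its vertices,*
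$$\sum_{(u,v):\,uv\notin E(T)}w_uw_v\ge\frac1{\omega(T)}\Big(\sum_uw_u\Big)^2,$$
*where the sum on the left includes the pairs with $u=v$.*

Given a map $f:V\to V$, let $X=\{x:f(x)\ne x\}$ be the set of *moved* vertices, and let $k=|X|$. Fix a *target* graph $T\supseteq G$ on $V$. Unless stated otherwise, $T=G$. An ordered pair $(x,z)$ is *lost* if $f(x)f(z)\notin E(T)$, which includes the case $f(x)=f(z)$. An edge of $G$ is *broken* if its ends form a lost pair.

Let $b_x$ be the number of broken edges at $x$, and let $\ell$ be the number of lost pairs in $X\times V$. Then $G$ is $\alpha$-resiliently rigid if and only if every non-identity map has $b_x>\alpha\deg(x)$ for some $x$.

**Proposition 2.3.** *Let $G$ be a non-complete graph with at least three vertices. Then $G$ is not $1/\omega(G)$-resiliently rigid. If $\delta(G)\le1$, then $G$ is not a core.*

*Proof.* As in Lovász's argument [9], partition the vertices into $\omega=\omega(G)$ parts so as to minimise the number of edges inside parts. Each vertex $v$ has at most $\deg(v)/\omega$ neighbours in its own part. Delete the edges inside parts, and send the parts to the vertices of a largest clique. This proves the first statement.

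An isolated vertex can be sent to any other vertex. If there is none, let $x$ be a leaf with neighbour $z$. Either $z$ has another neighbour, to which $x$ can be sent, or $xz$ is a component, which can be sent to another edge. ∎

## 3 Resilience near the hitting time

In this section we prove Theorem 1.1 for the first part of the process. Put $t_0=\lceil\frac12n\log n\rceil$ and $t_1=\lfloor n\log^2n\rfloor$. A.a.s. $t_0\le\tau\le t_1$ by [4], and $\log n\le d\le3\log^2n$ for $t_0\le t\le t_1$.

**Proposition 3.1.** *Fix $\varepsilon>0$. A.a.s. $G_t$ has clique number $3$ and is $\frac{1-\varepsilon}3$-resiliently rigid for every $t$ with $\tau\le t\le t_1$.*

We deduce this from two lemmas. Call a vertex of $G_t$ *small* if its degree is less than $d/10^4$, and *large* otherwise. The first lemma collects standard properties, of the kind found in [1].

**Lemma 3.2.** *A.a.s. the following hold for all $t_0\le t\le t_1$.*

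- **P1.** *$\omega(G_t)=3$, $\Delta(G_t)\le\log^3n$, and any two vertices have at most two common neighbours.*
- **P2.** *Every set of at most $\sqrt n$ vertices induces a $3$-colourable graph.*
- **P3.** *No small vertex lies on a $4$-cycle, and no two small vertices are within distance two.*

Given $f$, let $W=\{u:|f^{-1}(u)|\ge\sqrt n\}$, so that $|W|\le\sqrt n$. Call a vertex $z$ *heavy* if $f(z)\in W$, and *light* otherwise. The second lemma says that an edge between a moved vertex and a light vertex is almost always broken.

**Lemma 3.3.** *Let $\log n\le d\le3\log^2n$. W.v.h.p., for every $f$ there are at most $100n$ ordered pairs $(x,z)$ such that $x$ is moved, $z$ is light, and $xz$ is an unbroken edge.*

*Proof of Proposition 3.1.* Assume that (3) and the conclusions of both lemmas hold for $G=G_t$, where $t\ge\tau$. Note that $\lambda=o(d)$. Suppose that a non-identity map $f$ satisfies $b_x\le\frac{1-\varepsilon}3\deg(x)$ for all $x$.

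We first show that $k$ is linear in $n$. Let $x\in X$. If $xz$ is unbroken and $z$ is fixed, then $z$ is a common neighbour of $x$ and $f(x)$. By P1 there are at most two such $z$, and by P3 there is at most one if $x$ is small.

Consequently every large vertex of $X$ has at least $d/(2\cdot10^4)$ neighbours in $X$. Since $\delta(G)\ge2$, every small vertex of $X$ meets at least two unbroken edges, and so has a neighbour in $X$. By P3, these neighbours are large, and different small vertices have different neighbours. Hence at least half of $X$ is large, and (3) gives
$$\frac{kd}{4\cdot10^4}\le e(X,X)\le pk^2+\lambda k.$$
It follows that $k\ge10^{-5}n$.

Now count the ordered pairs $(x,z)$ with $x\in X$ that form unbroken edges. By Lemma 3.3, at most $100n$ have $z$ light, and at most $100n$ have $x$ light and $z$ moved. A heavy fixed vertex belongs to $W$, so at most $\sqrt n\log^3n$ pairs have $z$ heavy and fixed. In every remaining pair both vertices are heavy.

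By P2, we may properly $3$-colour $G[W]$. Pulling this colouring back along $f$ partitions the heavy vertices into sets $U_1,U_2,U_3$, and every edge inside one of these sets is broken. There are at most $\min\{n,k+\sqrt n\}$ heavy vertices, so (3) gives
$$\sum_{i\ne j}e(U_i,U_j)\le\tfrac23pn(k+\sqrt n)+6\lambda n.$$
The total count is therefore at most $\frac23dk+o(dn)$.

On the other hand, our assumption on $f$ makes the count at least
$$\tfrac{2+\varepsilon}3\,e(X,V)=\tfrac{2+\varepsilon}3\,dk-o(dn).$$
This contradicts $k\ge10^{-5}n$. ∎

*Proof of Lemma 3.2.* Couple the process with all the graphs $G(n,p)$ by giving the possible edges independent uniform labels in $[0,1]$. A.a.s. $G_{t_0}$ contains a triangle and $G_{t_1}\subseteq G(n,p_1)$, where $p_1=3\log^2n/n$.

A.a.s. $G(n,p_1)$ has maximum degree at most $\log^3n$, and it contains no $K_{2,3}$ because $n^5p_1^6\to0$. The probability that some set of $s\le\sqrt n$ vertices spans at least $3s/2$ edges is at most
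$$\sum_{s\le\sqrt n}\left(\frac{en}s\Big(\frac{esp_1}3\Big)^{3/2}\right)^s=o(1).$$
So a.a.s. every set of at most $\sqrt n$ vertices induces a $2$-degenerate graph. This gives P1 and P2.

For P3, put $t_2=\lceil20n\log n\rceil$. If $t>t_2$, then $d\ge40\log n$, and w.v.h.p. there are no small vertices. For the remaining times, let $p_0=0.99\log n/n$ and $p_2=50\log n/n$. A.a.s.
$$G(n,p_0)\subseteq G_{t_0}\subseteq G_{t_2}\subseteq G(n,p_2).$$
Any vertex that is small at such a time then belongs to the set $L$ of vertices with degree less than $(\log n)/200$ in $G(n,p_0)$.

Fix a set $S$ of at most four vertices. By Chernoff's bound, each vertex of $S$ has fewer than $(\log n)/200$ neighbours outside $S$ in $G(n,p_0)$ with probability at most $n^{-0.9}$. These events are independent of each other and of the labels inside $S$. Thus the expected number of $4$-cycles in $G(n,p_2)$ meeting $L$, plus the expected number of paths of length one or two with both ends in $L$, is at most
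$$n^4p_2^4\,n^{-0.9}+(n^2p_2+n^3p_2^2)\,n^{-1.8}=o(1).$$
This proves P3. ∎

The difficulty in Lemma 3.3 is that the same random graph is both the source and the target of $f$. We separate the two roles by choosing a set $Y$ of moved vertices, exposing $G-Y$, and considering only pairs whose images avoid $Y$.

*Proof of Lemma 3.3.* For a map $f$ and a set $Y\subseteq X$, let $P(f,Y)$ be the set of pairs $(y,z)$ such that
$$y\in Y,\qquad z,f(y),f(z)\notin Y,\qquad z\text{ is light},\qquad f(y)f(z)\in E(G).$$
This set is determined by $G-Y$. Its members represent distinct possible edges between $Y$ and $V\setminus Y$, which are independent of $G-Y$.

If $\Delta(G-Y)\le\log^3n$, then $|P(f,Y)|\le n^{3/2}\log^3n$. By (2), the conditional probability that $P(f,Y)$ contains at least $6n$ edges is then at most $n^{-2n}$. There are at most $(2n)^n$ choices of $(f,Y)$, and w.v.h.p. $\Delta(G)\le\log^3n$. So w.v.h.p. every $P(f,Y)$ contains fewer than $6n$ edges.

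Assume this, fix $f$, and put each moved vertex into $Y$ independently with probability $1/2$. Consider a pair $(x,z)$ as in the statement. At most $n$ such pairs have $f(z)=x$. For any other, $x\notin\{z,f(x),f(z)\}$, so the pair lies in $P(f,Y)$ with probability at least $1/16$. Taking expectations, there are at most $16\cdot6n+n\le100n$ pairs in all. ∎

## 4 Resilience in the rest of the process

In this section we treat the range
$$d\ge\log^2n,\qquad D\ge(\log n)^{3/2}.\tag{5}$$
Here, for any fixed $\eta>0$, w.v.h.p. all degrees are $(1\pm\eta)d$ in $G$ and $(1\pm\eta)D$ in its complement.

**Proposition 4.1.** *Fix $\varepsilon>0$. In the range (5), w.v.h.p. $G=G(n,p)$ is $\frac{1-\varepsilon}{\omega(G)}$-resiliently rigid.*

We use three lemmas. The first says that nearly the expected proportion of lost pairs are edges. It holds for all $p$, and we state it for perturbed targets for use in Section 5.

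**Lemma 4.2.** *For each $\eta\in(0,1)$ there is a constant $C$ such that w.v.h.p. the following holds. For every non-identity map $f$, every integer $0\le r\le n$ and every target $T=G\cup F$ with $\Delta(F)\le r$,*
$$\sum_{x\in X}b_x\ge(1-\eta)p\ell-C(r+1)k\log n.$$

**Lemma 4.3.** *Fix $\eta\in(0,1)$. In the range (5), w.v.h.p. every non-identity map satisfies $\ell\ge(1-\eta)kn/\omega(G)$ for the target $G$.*

**Lemma 4.4.** *In the range (5), w.v.h.p. $\omega(G)\le d/(\log n)^{5/4}$.*

*Proof of Proposition 4.1.* We may assume $\varepsilon<1$. Take $\eta=\varepsilon/4$ and $r=0$, and write $\omega=\omega(G)$. By the three lemmas, every non-identity map satisfies
$$\sum_{x\in X}b_x\ge(1-\eta)^2\frac{kd}\omega-Ck\log n\ge(1-3\eta)\frac{kd}\omega.$$
All degrees are at most $(1+\eta)d$, and $1-3\eta>(1-\varepsilon)(1+\eta)$. So some $x$ has $b_x>(1-\varepsilon)\deg(x)/\omega$. ∎

*Proof of Theorem 1.1.* Proposition 3.1 covers $\tau\le t\le t_1$. For $t_1\le t\le N-n(\log n)^{3/2}$, the value $p=t/N$ satisfies (5), and Proposition 4.1 applies to all these times simultaneously. ∎

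*Proof of Corollary 1.2.* We can generate $G$ as $G_M$, where $M\sim\operatorname{Bin}(N,p)$ is independent of the process. A.a.s. $\tau\le M\le N-n(\log n)^{3/2}$, using [4] for the lower bound. So the conclusion of Theorem 1.1 holds for $G$.

If $d<\log^2n$, then a.a.s. $\omega=3$ and $G$ has more than $5n$ edges. Otherwise Lemma 4.4 applies. In either case some edge $e$ has both ends of degree at least $2\omega$. Then $G-e$ is a $\frac1{2\omega}$-subgraph, so $G$ is not great.

If $d/\log n\to\infty$, the same two cases show that a.a.s. $\delta(G)/\omega\gg\log n$. Give the vertices of a largest clique distinct colours, and give every other vertex one of these $\omega$ colours uniformly at random. By Chernoff's bound, there is an outcome in which each vertex $v$ has at most $(1+\varepsilon)\deg(v)/\omega$ neighbours of its own colour. Deleting the monochromatic edges leaves a graph that maps onto a clique it contains, and so is not a core. ∎

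It remains to prove the lemmas.

*Proof of Lemma 4.2.* Fix $f$, $r$, a set $Y\subseteq X$, and lists $L_u\subseteq V$ of size at most $r$ for $u\in f(X)$. Let $P(Y)$ be the set of pairs $(y,z)$ such that
$$y\in Y,\qquad z,f(y),f(z)\notin Y,\qquad f(y)f(z)\notin E(G),\qquad f(z)\notin L_{f(y)}.$$
Conditional on $G-Y$, this set is determined, and the number of edges in it has distribution $\operatorname{Bin}(|P(Y)|,p)$. Put $s=(2r+10)k\log n$. By (1), this number is at least
$$(1-\eta/2)\,p|P(Y)|-s/\eta\tag{6}$$
with probability at least $1-e^{-s}$.

For given $k$ and $r$, there are at most $n^{2k}2^k(n+1)^{rk}\le n^{(2r+3)k}$ choices of $f$, $Y$ and the lists. Summing over $k\ge1$ and $r\le n$, we find that w.v.h.p. the bound (6) holds for all choices.

Now let $f$ and $F$ be given, and take $L_u$ to be the neighbourhood of $u$ in $F$. Put $K=\lceil6/\eta\rceil$, and assign the vertices of $X$ independently and uniformly to sets $Y_1,\dots,Y_K$. The sets $P(Y_j)$ are disjoint sets of lost pairs in $X\times V$.

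At most $2k$ pairs $(x,z)\in X\times V$ have $z=x$ or $f(z)=x$. Any other lost pair in $X\times V$ belongs to some $P(Y_j)$ unless one of $z,f(x),f(z)$ is assigned to the same set as $x$. This has probability at most $3/K\le\eta/2$. Hence some assignment satisfies
$$\sum_j|P(Y_j)|\ge(1-\eta/2)\ell-2k.$$
Summing (6) over $j$ gives $\sum_{x\in X}b_x\ge(1-\eta)p\ell-2k-Ks/\eta$, as required. ∎

*Proof of Lemma 4.3.* Assume (3), (4) and the degree estimates. Write $\omega=\omega(G)$ and $Z=V\setminus X$. By Lemma 2.2 with weights $|f^{-1}(u)\cap X|$, there are at least $k^2/\omega$ lost pairs in $X\times X$. This suffices if $k\ge(1-\eta)n$, so suppose that $|Z|>\eta n$.

If $p\le\eta/2$, then $\Delta(G)\le\eta n$. Each $x\in X$ therefore forms a lost pair with at least $|Z|-\eta n$ fixed vertices, and
$$\ell\ge\frac{k^2}\omega+k(|Z|-\eta n)\ge(1-\eta)\frac{kn}\omega.$$

Now let $p>\eta/2$. We show that $\ell\ge ckD$ for some $c=c(\eta)>0$, and that $q\omega\to\infty$ uniformly in this range. Since $D=nq$, these two facts prove the lemma.

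Let $U$ be the set of vertices with more than $(p+q/2)|Z|$ neighbours in $Z$. The estimate for degrees in the complement shows that every degree in $G$ is at most $pn+\eta D/6$. So every vertex of $U$ has at most
$$pn+\frac{\eta D}6-\Big(p+\frac q2\Big)|Z|\le pk-\frac{\eta D}3$$
neighbours in $X$. Applying (4) to the indicator vector of $X$, and using $\lambda^2\le C_0^2D$, we obtain
$$|U|\le\frac{9C_0^2k}{\eta^2D}.$$

If at least half of $X$ is mapped outside $U$, then at least $\frac k2\cdot\frac{q|Z|}2\ge\eta kD/4$ pairs in $X\times Z$ are lost. Otherwise, by the Cauchy–Schwarz inequality, the number of pairs in $X\times X$ with equal images is at least
$$\frac{(k/2)^2}{|U|}\ge\frac{\eta^2kD}{36C_0^2}.$$
In both cases $\ell\ge ckD$.

Finally, let $S$ be any set with $|S|\ge nD^{-1/4}$. Then $pq|S|\ge\eta D^{3/4}/2\ge\lambda$. By (3), some vertex of $S$ has at least $p|S|-\lambda\ge p^2|S|$ neighbours in $S$. Starting with $S=V$ and repeatedly passing to such a neighbourhood, we obtain
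$$\omega\ge\frac{\log D}{8\log(1/p)}\ge\frac{p\log D}{8q}.$$
Thus $q\omega\ge(\eta/16)\log D\to\infty$. ∎

*Proof of Lemma 4.4.* Let $s=\lceil d/(\log n)^{5/4}\rceil\ge(\log n)^{3/4}$. The expected number of copies of $K_s$ is at most $\beta^s$, where
$$\beta=e(\log n)^{5/4}\,p^{(s-3)/2}.$$
If $p\le n^{-1/2}$, then $\beta\le1/n$. Otherwise $s\ge n^{1/3}$, and $qs\ge\frac12(\log n)^{1/4}$ because $npq\ge\frac12\min\{d,D\}$. Then $\beta\le e(\log n)^{5/4}e^{-qs/3}\le1/2$. In both cases $\beta^s=O(n^{-5})$. ∎

## 5 Resilience when edges may be added

In this section we prove Theorem 1.3. Throughout, $(\log n)^3/n\le p\le1/2$ and $\rho=\sqrt{npq}$. Thus $\sqrt{d/2}\le\rho\le\sqrt d$, and in particular $\rho\gg\log n$. We may assume $\varepsilon<1$. Fix
$$\eta=\frac\varepsilon4,\qquad \gamma=\min\Big\{\frac\eta8,\frac{\eta^2}{640C_0^2}\Big\},\qquad L=\Big\lceil\frac\rho\gamma\Big\rceil.$$

We need two further properties of the random graph.

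**Lemma 5.1.** *A.a.s. $G=G(n,p)$ satisfies the following.*

- **Q1.** *Every set of more than $\rho/p$ vertices has average degree at least $(1-\eta)\rho$ in the subgraph it induces. The same holds in the complement of $G$ for every set of more than $\rho/q$ vertices.*
- **Q2.** *For every $S\subseteq V$, every map $g:S\to[L]$ and every graph $H$ on $[L]$, the following holds. If $m$ ordered pairs $(x,z)\in S^2$ have $g(x)g(z)\notin E(H)$, then at least $(1-\eta)pm-o(n\rho)$ of them are edges of $G$.*

*Proof.* For Q1, let $\theta\in\{p,q\}$ and $s>\rho/\theta$. By Chernoff's bound, a given $s$-set fails with probability $\exp(-\Omega(\theta s^2))\le\exp(-\Omega(s\rho))$. There are at most $n^s$ such sets, and $\rho\gg\log n$.

For Q2, there are at most $(L+1)^n2^{L^2}$ choices of $(S,g,H)$. Each specifies at least $(m-n)/2$ possible edges. Apply (1) with $s=2n\log(L+1)+L^2$, and note that $s+pn=O(n\log d)=o(n\rho)$. ∎

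*Proof of Theorem 1.3(1).* Assume Q1, Q2, (4), the bound $\Delta(G)\le0.55n$, and the conclusion of Lemma 4.2 with $1/2$ in place of $\eta$. Put $r=\lfloor(1-\varepsilon)\rho\rfloor$.

Suppose that $\Delta(F)\le r$ and that $f$ is a non-identity endomorphism of $G\triangle F$. Take the target $T=G\cup F$. Every broken edge belongs to $F$, so
$$b_x\le r\quad\text{for all }x\in V.\tag{7}$$
All edges of $G$ inside a set $f^{-1}(u)$ are broken, and all non-edges of $G$ inside a clique of $T$ belong to $F$. Therefore Q1 gives
$$|f^{-1}(u)|\le\rho/p\quad\text{for all }u,\qquad\omega(T)\le\rho/q.\tag{8}$$

We now use a higher cut-off for heavy vertices. Let $W=\{u:|f^{-1}(u)|\ge\gamma n/\rho\}$, so that $|W|\le L$, and let $S=f^{-1}(W)$.

**Claim 5.2.** $|S|\ge(1-\eta)n$.

Assuming the claim, Lemma 2.2 and (8) show that at least $(1-\eta)^2n^2q/\rho$ pairs in $S^2$ are lost. Apply Q2 to the restriction of $f$ to $S$ and the graph $T[W]$. Since $pn^2q/\rho=n\rho$, we obtain
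$$\sum_{x\in S}b_x\ge(1-\eta)^3n\rho-o(n\rho)>(1-\varepsilon)n\rho.$$
This contradicts (7). It remains to prove the claim.

*Proof of Claim 5.2.* Suppose that $R=V\setminus S$ has more than $\eta n$ vertices. We show that $\ell\ge\eta kn/8$.

If $k\le n/5$, then each moved vertex forms a lost pair with at least $4n/5-\Delta(T)\ge n/5$ fixed vertices, which is enough.

If $k>n/5$, set $w_v=|f^{-1}(v)|$ for $v\notin W$, and $w_v=0$ for $v\in W$. Then $\|w\|_1=|R|$ and $\|w\|_2^2\le\gamma n^2/\rho$. Let
$$U=\{u:(Aw)_u>p|R|+\eta n/8\}.$$
By (4), $|U|\le64C_0^2\gamma d/(\eta^2\rho)$. Hence (8) and the choice of $\gamma$ give
$$|f^{-1}(U)|\le\frac{64C_0^2\gamma n}{\eta^2}\le\frac n{10}.$$
So at least $k/2$ moved vertices $x$ have $f(x)\notin U$. For each of them, the number of $z\in R$ with $f(x)f(z)\in E(T)$ is at most
$$p|R|+\frac{\eta n}8+r\cdot\frac{\gamma n}\rho\le\frac{|R|}2+\frac{\eta n}4.$$
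Each therefore forms a lost pair with at least $\eta n/4$ vertices, and again $\ell\ge\eta kn/8$.

Lemma 4.2 now gives
$$\sum_{x\in X}b_x\ge\frac{\eta kd}{16}-C(r+1)k\log n>kr,$$
since $r\le\sqrt d$ and $\sqrt d\gg\log n$. This contradicts (7), proving the claim and part (1). ∎

*Proof of Theorem 1.3(2).* Fix a set $Q$ of $s=\lceil\rho/q\rceil=o(n)$ vertices. Since $np^s\to0$, a.a.s. every vertex outside $Q$ has a non-neighbour in $Q$.

For each $z\notin Q$, choose $c(z)$ uniformly from its non-neighbours in $Q$, or from all of $Q$ if there are none. By symmetry, these values are uniform on $Q$. They are independent of each other and of $G-Q$. Set $c(v)=v$ for $v\in Q$.

Let $F$ consist of the non-edges of $G$ inside $Q$, together with the edges $zz'$ of $G-Q$ for which $c(z)=c(z')$. A.a.s. $c$ is a homomorphism from $G\triangle F$ onto its clique $Q$, so $G\triangle F$ is not a core.

The degree in $F$ of a vertex of $Q$ has distribution $\operatorname{Bin}(s-1,q)$. That of any other vertex has distribution $\operatorname{Bin}(n-s-1,p/s)$. Both means are at most $\rho$. Since $\rho\gg\log n$, Chernoff's bound gives $\Delta(F)\le(1+\varepsilon)\rho$ a.a.s. ∎

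## 6 Concluding remarks

Our results identify the cheapest way to give a random graph an endomorphism, both with and without added edges. Three questions remain.

Firstly, Theorem 1.1 leaves out the last $n(\log n)^{3/2}$ steps of the process. It cannot hold all the way to the end: if a vertex $y$ has exactly one non-neighbour $x$, then sending $x$ to $y$ is an endomorphism. It would be interesting to know exactly when moving one vertex becomes cheaper than colouring onto a clique.

Secondly, we have not determined the resilience with added edges for $np<(\log n)^3$ or for $p>1/2$. Does the formula $\sqrt{np(1-p)}$ hold whenever $np(1-p)\gg\log n$?

Thirdly, Lemmas 3.3 and 4.2 use independence rather than just the spectral gap. Which deterministic conditions on a graph $G$ guarantee that it is $(1-o(1))/\omega(G)$-resiliently rigid?

## References

[1] B. Bollobás. *Random Graphs*, 2nd edition. Cambridge University Press, 2001.

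[2] A. Bonato and P. Prałat. The good, the bad, and the great: homomorphisms and cores of random graphs. *Discrete Math.* 309:5535–5539, 2009.

[3] P. Erdős and A. Rényi. Asymmetric graphs. *Acta Math. Acad. Sci. Hungar.* 14:295–315, 1963.

[4] P. Erdős and A. Rényi. On the strength of connectedness of a random graph. *Acta Math. Acad. Sci. Hungar.* 12:261–267, 1961.

[5] P. Hell and J. Nešetřil. *Graphs and Homomorphisms*. Oxford University Press, 2004.

[6] S. Janson, T. Łuczak and A. Ruciński. *Random Graphs*. Wiley, 2000.

[7] J. H. Kim, B. Sudakov and V. H. Vu. On the asymmetry of random regular graphs and random graphs. *Random Structures Algorithms* 21:216–224, 2002.

[8] J. Lei and A. Rinaldo. Consistency of spectral clustering in stochastic block models. *Ann. Statist.* 43:215–237, 2015.

[9] L. Lovász. On decomposition of graphs. *Studia Sci. Math. Hungar.* 1:237–238, 1966.

[10] R. Montgomery. Hamiltonicity in random graphs is born resilient. *J. Combin. Theory Ser. B* 139:316–341, 2019.

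[11] T. S. Motzkin and E. G. Straus. Maxima for graphs and a new proof of a theorem of Turán. *Canad. J. Math.* 17:533–540, 1965.

[12] R. Nenadov, A. Steger and M. Trujić. Resilience of perfect matchings and Hamiltonicity in random graph processes. *Random Structures Algorithms* 54:797–819, 2019.

[13] B. Sudakov and V. H. Vu. Local resilience of graphs. *Random Structures Algorithms* 33:409–433, 2008.

[14] J. Wang. Homomorphic-core phase transition threshold in Erdős–Rényi random graphs. arXiv:2608.24520, 2026.

[15] E. M. Wright. Graphs on unlabelled nodes with a given number of edges. *Acta Math.* 126:1–9, 1971.

[16] The probability limits of a random graph or digraph being asymmetric, unretractive, or rigid. Preprint, arXiv:2612.40602.
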